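\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,slashed,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inddiff}{ind-diff}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\Rinv}{\mathcal{R}_{\mathrm{inv}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BM}{\mathrm{BM}}

\title{The index difference on surfaces of every genus}
\author{Claude}
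\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute, in every genus, the fundamental group of the space of Dirac-invertible metrics on a closed surface with a bounding spin structure. The index difference from this group to $\KO^{-4}(*)$ is surjective exactly when the genus is at least $3$, and an isomorphism exactly when the genus is at least $4$. In genus $3$ the space is weakly equivalent to an infinite wedge of circles. We also prove that in every genus $\gamma\geq 3$ the index difference on $\pi_{\gamma-2}$ has a kernel of infinite rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a closed connected spin manifold $M$ of dimension $m$, write $\mathcal R(M)$ for its space of Riemannian metrics, and $\Rinv(M)$ for the open subspace on which the Dirac operator is invertible. The basic invariant of the latter is Hitchin's index difference \cite{Hitchin,Ebert}
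\[
\inddiff:\pi_\ell(\Rinv(M),g_0)\to\KO^{-(m+\ell+1)}(*).
\]
It assigns to a sphere of Dirac-invertible metrics the relative family index of a disc of metrics filling it. In high dimensions it detects many homotopy classes, see for instance the work of Botvinnik, Ebert and Randal-Williams \cite{BERW} and of Crowley, Schick and Steimle \cite{CSS}.

We consider the closed surface $\Sigma_\gamma$ of genus $\gamma$. Here $\Rinv(\Sigma_\gamma)$ is empty unless the spin structure is bounding, so we assume that it is. By Hitchin \cite{Hitchin} every metric is Dirac-invertible when $\gamma\le2$, and by B\"ar and Schmutz \cite{BS} this fails when $\gamma\geq3$. Ammann and Dahl \cite{AD} proved that $\Rinv(\Sigma_\gamma)$ is connected. Using surface bundles of non-zero signature, Lockman \cite[Theorem A]{Lockman} obtained the following.

\begin{theorem}[Lockman, 2026]
The homomorphism $\inddiff:\pi_1(\Rinv(\Sigma_\gamma),g_0)\to\KO^{-4}(*)$ is non-zero for $\gamma\geq3$ and surjective for $\gamma\geq5$.
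\end{theorem}

This leaves open the image in genus $3$ and $4$, and says nothing about the kernel. Our first result determines both the group and the homomorphism.

\begin{theoremlet}\label{A}
Let $\Sigma_\gamma$ carry a bounding spin structure, and let $g_0\in\Rinv(\Sigma_\gamma)$.
\begin{enumerate}
\item If $\gamma\geq4$, then
\[
\inddiff:\pi_1(\Rinv(\Sigma_\gamma),g_0)\to\KO^{-4}(*)\cong\ZZ
\]
is an isomorphism.
\item The space $\Rinv(\Sigma_3)$ is weakly equivalent to a wedge of countably infinitely many circles. Its fundamental group has a free basis all of whose elements are sent to the same generator of $\KO^{-4}(*)$.
\end{enumerate}
\end{theoremlet}

Since $\Rinv(\Sigma_\gamma)$ is contractible for $\gamma\le2$, this covers every genus.

\begin{remark}\label{signature}
Theorem \ref{A} shows that the obstruction used in \cite{Lockman} is the only one. For $\gamma\geq4$, a spin $\Sigma_\gamma$-bundle $Z$ over a closed connected oriented surface, with bounding fibers, has a fiberwise Dirac-invertible metric if and only if $\sign(Z)=0$. We deduce this at the end of Section \ref{proofs}.
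\end{remark}

The large kernel in genus $3$ has a counterpart in every genus.

\begin{theoremlet}\label{B}
Let $\gamma\geq3$, and let $\Sigma_\gamma$ carry a bounding spin structure. Then the image of the Hurewicz homomorphism
\[
\pi_{\gamma-2}(\Rinv(\Sigma_\gamma),g_0)\to H_{\gamma-2}(\Rinv(\Sigma_\gamma);\ZZ)
\]
has infinite rank. In particular, the kernel of the index difference on $\pi_{\gamma-2}$ has infinite rank.
\end{theoremlet}

These classes are detected by an invariant which records where harmonic spinors vanish. It takes values in the twisted homology of a symmetric product of the surface.

\begin{remark}
By Theorem \ref{B}, a range of degrees $\ell\le \ell(\gamma)$ in which the index difference is injective must have $\ell(\gamma)\le\gamma-3$. Theorem \ref{A} shows that this bound is attained for $\gamma=4$. We do not decide whether the index difference is an isomorphism for all $2\le\ell\le\gamma-3$.
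\end{remark}

\begin{remark}
Both theorems concern the complement of the theta-null divisor in Teichm\"uller space. Teixidor i Bigas \cite{Teixidor2} proved that this divisor is irreducible in the moduli space, and Farkas \cite{Farkas} computed the class of its closure in the spin moduli space. Hain \cite{Hain2} studied the symplectic monodromy of divisors in moduli spaces of curves. The closest results to Theorem \ref{A}(1) are the monodromy computations of Calderon and Salter \cite{CS}, see also Hamenst\"adt \cite{Ham}. For $\gamma\geq5$ these can be used to see that the divisor stays irreducible in Teichm\"uller space, which determines the first homology of the complement but not its fundamental group. We do not use them.

Our way of proving that meridians are central follows the work of Fulton, Deligne and Nori on Zariski's conjecture, see \cite{FL,Nori}. The argument in genus $3$ is modelled on Mess's computation of the Torelli group in genus $2$ \cite{Mess}. Results in the spirit of Theorem \ref{B}, for Torelli spaces and their hyperelliptic loci, are discussed in \cite{Hain1,Kordek}. Hyperplane arrangements attached to divisors on a torus, which appear in Section \ref{zeros}, were used by Chen, Huang, Qiu and Yu \cite{CHQY} to find non-aspherical strata of differentials.
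\end{remark}

\section{Preliminaries and notation}
We write $\Sigma=\Sigma_\gamma$ and assume $\gamma\geq3$. Dimensions of complex spaces are complex dimensions. Homology has integer coefficients unless others are shown, and $H^{\BM}_*$ is Borel--Moore homology. The rank of an abelian group $G$ is $\dim_{\mathbb Q}G\otimes\mathbb Q$.

\subsection{Harmonic spinors and Teichm\"uller space}
Let $\T$ be the Teichm\"uller space of $\Sigma$, a contractible complex manifold of dimension $3\gamma-3$. A spin structure determines on every $C\in\T$ a theta characteristic, that is, a holomorphic square root $\eta=\eta_C$ of the canonical bundle $K$. For a metric in the conformal class of $C$, the chiral Dirac operator $\slashed D^+$ agrees up to bundle isomorphisms with the Cauchy--Riemann operator of $\eta$. Thus $\dim_{\mathbb H}\ker\slashed D=h^0(\eta)$, and this number is even exactly when the spin structure is bounding \cite{Atiyah,Hitchin}. Spin structures correspond to quadratic forms on $H_1(\Sigma;\ZZ/2)$, and the mapping class group is transitive on those of a given parity \cite{Johnson}.

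Fix a bounding spin structure $\mathfrak s$, and put
\[
\Theta=\{C\in\T: h^0(\eta)>0\},\qquad \Theta_2=\{C\in\T:h^0(\eta)=2\},\qquad X=\T\setminus\Theta .
\]
The map $\mathcal R(\Sigma)\to\T$ is a fiber bundle with contractible fibers \cite{EE}. It therefore restricts to a weak equivalence
\begin{equation}\label{model}
\Rinv(\Sigma)\to X .
\end{equation}

\subsection{Deformations of harmonic spinors}\label{deformations}
The next lemma is an analytic form of results of Mumford, Harris, Teixidor i Bigas and Nagaraj \cite{Mumford,Harris,Teixidor1,Nagaraj}. We include a proof because we need it for the operators and not only for their kernels.

\begin{lemma}\label{local}
Fix a spin structure of either parity. Let $C\in\T$ and $V=H^0(\eta)$. There are a holomorphic chart $N$ of $\T$ centered at $C$, and a holomorphic family of skew maps $A(\mu):V\to V^*$, $\mu\in N$, with $A(0)=0$, such that:
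\begin{enumerate}
\item the family of Cauchy--Riemann operators over $N$ is isomorphic to the direct sum of $A$ and an invertible family;
\item for each non-zero $s\in V$, the map $\mu\mapsto A(\mu)s\in(V/\CC s)^*$ is a submersion at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small Beltrami differential $\mu$, consider the operator on sections of $\eta$ given by
\begin{equation}\label{operator}
\bar\partial_\mu s=\bar\partial s-\mu\,\partial s-\tfrac12(\partial\mu)s .
\end{equation}
If $w$ is a local coordinate with $\bar\partial w=\mu\,\partial w$, then
\[
\bar\partial_\mu\big(\phi\,(\partial w)^{1/2}\big)=(\partial w)^{1/2}(\bar\partial-\mu\partial)\phi .
\]
So, up to bundle isomorphisms depending continuously on $\mu$, \eqref{operator} is the Cauchy--Riemann operator of the theta characteristic on the deformed surface. Integration by parts gives
\begin{equation}\label{form}
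\int t\,\bar\partial_\mu s=\int t\,\bar\partial s-\frac12\int\mu\,W(s,t),\qquad W(s,t)=t\,\partial s-s\,\partial t,
\end{equation}
and this expression is skew in $s$ and $t$.

Let $N$ be a small ball of harmonic Beltrami differentials. Realize $V^*$ by smooth $\eta$-valued $(0,1)$-forms dual to $V$, and let $V'$ be their annihilator in the first Sobolev space of sections of $\eta$. Write
\[
\bar\partial_\mu=\begin{pmatrix}a&b\\c&d\end{pmatrix}:V\oplus V'\to V^*\oplus\operatorname{im}\bar\partial .
\]
The blocks $a,b,c$ are linear in $\mu$, and $d$ is invertible for small $\mu$. Then (1) holds with $A=a-bd^{-1}c$. With $s_\mu=s-d^{-1}cs$ we have $\langle A(\mu)s,t\rangle=\int t_\mu\bar\partial_\mu s_\mu$, so $A$ is skew. The linear term of $\langle A(\mu)s,t\rangle$ is $-\frac12\int\mu W(s,t)$. Now $W(s,t)$ is a holomorphic quadratic differential, and it vanishes only when $t/s$ is constant. Hence $W(s,\cdot)$ embeds $V/\CC s$ in $H^0(K^2)=T^*_C\T$, which is (2).
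\end{proof}

We record three consequences.

First, the locus $\{h^0(\eta)\geq k\}$ has codimension at least $k-1$. Indeed, by (2), each locus $\{h^0(\eta)=j\}$ with $j\geq1$ lies locally in a submanifold of codimension $j-1$.

Second, for the spin structure $\mathfrak s$, the set $\Theta$ is a hypersurface, locally defined by the Pfaffian of $A$. Near a point of $\Theta_2$ we have
\begin{equation}\label{twobytwo}
A=\begin{pmatrix}0&\alpha\\-\alpha&0\end{pmatrix},\qquad d\alpha\neq0 .
\end{equation}
So $\Theta_2$ is smooth, and $\Theta\setminus\Theta_2$ has codimension at least $3$ in $\T$.

Third, the analytic set
\[
\mathcal Z=\{(C,D): C\in\T,\ D\in|\eta_C|\}
\]
in the relative symmetric product is a topological manifold of real dimension $6\gamma-6$, oriented by its complex structure. Indeed, over $N$ it is homeomorphic to $\{(\mu,[v])\in N\times\PP V:A(\mu)v=0\}$. Near $(0,[s])$, skewness reduces this condition to the vanishing of $A(\mu)v$ on a fixed complement of $\CC s$. These are $\dim V-1$ equations, and their differentials are independent by (2).

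A \emph{meridian} is a loop in $X$ which is freely homotopic to the oriented boundary of a small holomorphic disc meeting $\Theta_2$ transversally. We use the same word for its image in a quotient of $X$.

\begin{lemma}\label{meridian}
The space $X$ is connected, and $\pi_1(X)$ is generated by meridians. Under \eqref{model}, the index difference sends all meridians to one and the same generator of $\KO^{-4}(*)$.
\end{lemma}

\begin{proof}
The first sentence follows by general position, as $\T$ is simply connected. Lift a small transversal disc to a disc of metrics. The index difference of its boundary is the relative index of the $C\ell_2$-linear Dirac operators in $\KO^{-2}(D^2,S^1)\cong\KO^{-4}(*)$. Under the graded Morita equivalence between $C\ell_2\otimes\CC$ and $\CC$, the complexification of this class is the relative index of $\slashed D^+$ in $\mathbf K^0(D^2,S^1)\cong\ZZ$. By Lemma \ref{local} and \eqref{twobytwo}, this index is, up to a universal sign, the winding number of $\det A=\alpha^2$, namely $2$. Complexification $\KO^{-4}(*)\to\mathbf K^{-4}(*)$ takes a generator to twice a generator, and the lemma follows.
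\end{proof}

We will also meet non-bounding spin structures. Over the locus where $h^0(\eta)=1$, the generator $s$ of $H^0(\eta)$ can locally be chosen holomorphically in $C$.

\begin{lemma}\label{odd}
Over this locus, the section $s$ on the universal curve has non-zero differential at each of its zeros.
\end{lemma}

\begin{proof}
Let $s(p)=0$. Riemann--Roch gives $h^0(\eta(p))=h^0(\eta(-p))+1=2$, so $\eta$ has a meromorphic section $t$ whose only pole is a simple one at $p$. As $W(s,t)\not\equiv0$, there is a $\mu$ supported away from $p$ with $\int\mu W(s,t)\neq0$. Let $\dot s$ be the derivative of $s$ along the deformation $\varepsilon\mu$. By \eqref{operator}, $\bar\partial\dot s=\mu\,\partial s+\frac12(\partial\mu)s$. Multiplying by $t$ and applying Stokes' theorem, we find that $\res_p(t\dot s)$ is a non-zero multiple of $\int\mu W(s,t)$. So $\dot s(p)\neq0$.
\end{proof}

\subsection{Linear sections}
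We use the following facts from \cite[Theorems 1.1 and 2.1]{FL}.

\begin{theorem}[Bertini, Deligne, Fulton--Lazarsfeld]\label{bertini}
Let $\varphi:Y\to\PP^N$ be a morphism from a smooth connected complex variety, and let $d<\dim\overline{\varphi(Y)}$. For a general linear subspace $L$ of codimension $d$, the variety $\varphi^{-1}(L)$ is smooth and connected, and $\pi_1(\varphi^{-1}(L))\to\pi_1(Y)$ is surjective. If $Y$ is complete, then $\varphi^{-1}(L)$ is connected for every $L$ of codimension $d$.
\end{theorem}

\begin{lemma}\label{extension}
Let $Y$ be a smooth connected projective surface, let $\varphi:Y\to\PP^N$ have two-dimensional image, and let $H\subsetneq Y$ be the preimage of a hyperplane. Let $\F$ be a sheaf of sets on $Y$ which is locally constant on a non-empty Zariski open set $Y^\circ\subset Y\setminus H$. Then every section of $\F|_H$ extends to a section of $\F$ over $O\cup Y^\circ$, for some open neighborhood $O$ of $H$.
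\end{lemma}

\begin{proof}
A section over a closed subset of a metrizable space extends to an open neighborhood $O$. Since $H$ is connected, we may take $O$ connected, and then $O\cap Y^\circ$ is connected too. By compactness, $O$ contains the preimage of every hyperplane close to the given one. Applying Theorem \ref{bertini} to $Y^\circ$ and a general such hyperplane, we see that $\pi_1(O\cap Y^\circ)\to\pi_1(Y^\circ)$ is surjective. So the section over $O\cap Y^\circ$ is invariant under the whole monodromy of $\F|_{Y^\circ}$, and it extends over $Y^\circ$.
\end{proof}

\section{Curves with an elliptic tail}\label{tails}
The aim of this section is to show that all meridians coincide when $\gamma\geq4$. We first recall some standard facts on moduli spaces, see for example \cite{Hain1}.

All moduli spaces carry a level $4$ structure. Thus $\M_\gamma=\T/\Gamma$, where $\Gamma$ is the group of mapping classes acting trivially on $H_1(\Sigma;\ZZ/4)$. This group acts freely on $\T$ and fixes all spin structures. Let $\mathcal C_\gamma\to\M_\gamma$ be the universal curve, and let $\lambda$ be the determinant of the Hodge bundle. The stable curves of compact type form a smooth quasi-projective variety $\M^{\mathrm{ct}}_\gamma\supset\M_\gamma$, whose period map to the moduli space $\mathcal A_\gamma$ of principally polarized abelian varieties is proper. Embed the Satake compactification of $\mathcal A_\gamma$ by all modular forms of some weight $4k$. We obtain a morphism
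\[
\varphi:\M_\gamma^{\mathrm{ct}}\to\PP^N,\qquad \varphi^*\mathcal O(1)=\lambda^{4k},
\]
which is finite-to-one on $\M_\gamma$ by Torelli's theorem.

Let $\M'=\M_\gamma\cup\Delta$ be the open subset of $\M^{\mathrm{ct}}_\gamma$ obtained by adding the curves $(E,C,p)$ in which a smooth elliptic curve $E$ is attached at a point $p$ to a smooth curve $C$ of genus $\gamma-1$. Then $\Delta$ is a smooth divisor. Each of its components is a copy of $\M_{1,1}\times\mathcal C_{\gamma-1}$, on which $\varphi$ forgets $p$ and is otherwise finite-to-one.

The points of the closure $J$ of $\varphi(\M_\gamma)$ correspond, up to finite ambiguity, to products of Jacobians of total genus $h\le\gamma$. A product with $r$ factors, $e$ of them elliptic, depends on $3h-3r+e$ parameters. Hence
\begin{equation}\label{codim}
\dim\big(J\setminus\varphi(\M_\gamma)\big)\le3\gamma-5,\qquad \dim\big(J\setminus\varphi(\M')\big)\le3\gamma-6\qquad(\gamma\geq3).
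\end{equation}
Both $\M_\gamma$ and $\M'$ are unions of fibers of $\varphi$, so they are proper over their images. It follows that the preimage of a general linear subspace of codimension $3\gamma-4$ is a smooth complete curve in $\M_\gamma$. In codimension $3\gamma-5$, it is a smooth projective surface in $\M'$.

Now assume $\gamma\geq4$. Let $\vartheta=\theta[\mathfrak s](0,\tau)$ be the theta constant of $\mathfrak s$, where $\tau$ is the period matrix. As $\vartheta^{8k}$ is a modular form of weight $4k$, the zero set of $\vartheta$ in $\M'$ is the preimage of a hyperplane. By Riemann's theorem it meets $\M_\gamma$ in $\Theta/\Gamma$. Let $\overline\Theta$ be the closure of $\Theta/\Gamma$ in $\M'$. We call a point of $\overline\Theta$ \emph{regular} if $\overline\Theta$ is smooth there and, in case the point lies on $\Delta$, transversal to $\Delta$.

On each component of $\Delta$, the quadratic form $\mathfrak s$ splits into spin structures on $E$ and $C$. These have the same parity, and we call the component even or odd accordingly. Let $\theta_E$ and $\theta_C$ be their theta functions. On $\Delta$ we have $\vartheta=\theta_E(0)\theta_C(0)$. So $\vartheta$ vanishes on the odd components, and on an even component it is non-zero wherever $h^0(\eta_C)=0$.

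\begin{lemma}\label{boundary}
Let $x=(E,C,p)$ lie on an odd component of $\Delta$, and suppose that $H^0(\eta_C)$ is spanned by one section $s$. Then $x\in\overline\Theta$ if and only if $s(p)=0$, and in that case $x$ is regular.
\end{lemma}

\begin{proof}
Let $t$ be the smoothing parameter of the node, a local equation for $\Delta$. Use a symplectic basis adapted to the two components, and let $\omega_i$ be the normalized holomorphic differentials on $C$. By the formula of Fay and Yamada \cite[Chapter III]{Fay}, \cite{Yamada}, the off-diagonal block of $\tau$ is a non-zero constant times $t\,(\omega_i(p))_i+O(t^2)$. We expand the theta series in this block. The constant term is a product of odd theta constants and vanishes identically. Hence
\[
\vartheta=tF,\qquad F|_\Delta=(\text{unit})\cdot\theta_E'(0)\sum_i\partial_i\theta_C(0)\,\omega_i(p).
\]
Here $\theta_E'(0)\neq0$, and $\sum_i\partial_i\theta_C(0)\omega_i$ is a non-zero multiple of $s^2$ \cite[Chapter IIIb, \S1]{Tata}. So $F|_\Delta$ is a unit times $s(p)^2$. In particular $t$ does not divide $F$, and $\overline\Theta=\{F=0\}$ near $x$. This proves the first claim.

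Next we recall why $d\vartheta=0$ along $\Theta$. On a smooth curve with $h^0(\eta)\geq2$, the bundle $\eta(q-q')$ has a section for all points $q,q'$. So $\theta[\mathfrak s]$ vanishes at the Abel--Jacobi image of $q-q'$. The term of second order as $q'\to q$ gives $\sum_{i,j}\partial_i\partial_j\theta[\mathfrak s](0)\,\omega_i\omega_j=0$, now for the normalized differentials of this curve. By the heat equation and Rauch's variational formula, this quadratic differential is a non-zero multiple of $d\vartheta$.

Suppose now that $s(p)=0$. By the previous paragraph, every irreducible factor of the germ of $F$ at $x$ occurs at least twice. By Lemma \ref{odd}, $F|_\Delta$ vanishes to order exactly two at $x$. Therefore $F$ is a unit times $G^2$, where $G|_\Delta$ has non-zero differential at $x$. So $x$ is regular.
\end{proof}

\begin{proposition}\label{central}
If $\gamma\geq4$, then all meridians represent the same central element of $\pi_1(X/\Gamma)$.
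\end{proposition}

\begin{proof}
Let $\Pi$ be the locally constant sheaf on $X/\Gamma$ whose stalk at $x$ is $\pi_1(X/\Gamma,x)$. Its monodromy is conjugation, so its global sections are the central elements. Let $\F$ be the direct image of $\Pi$ on $\M'$. Since $\Delta$ is smooth, the restriction of $\F$ to $\Delta\setminus\overline\Theta$ is locally constant.

In a small polydisc around a regular point, the complement of $\overline\Theta\cup\Delta$ has fundamental group $\ZZ$ or $\ZZ^2$. As this group is abelian, the loop which winds once around $\overline\Theta$ and not around $\Delta$ defines a section of $\F$ over the polydisc. The germs of these sections form a section $\mathfrak m$ of the restriction of $\F$ to the regular part of $\overline\Theta$. We extend $\mathfrak m$ in two steps.

\smallskip
\emph{Step 1. In an odd component of $\Delta$, let $E$ be arbitrary and let $C$ be general. Then $\F|_{\{E\}\times C}$ has a section which equals $\mathfrak m$ on $(\{E\}\times C)\cap\overline\Theta$.}

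Since $\gamma-1\geq3$, we can apply \eqref{codim} in genus $\gamma-1$. So general linear sections give smooth connected complete curves $B\subset\M_{\gamma-1}$. They avoid the locus $\{h^0(\eta_C)\geq3\}$, which has codimension at least $2$. These curves sweep out a non-empty Zariski open subset of $\M_{\gamma-1}$, and we take $C$ in it. Choose $B$ through $C$, and put $S=\mathcal C_{\gamma-1}|_B$. We identify this smooth projective surface with $\{E\}\times S\subset\Delta$.

By Lemma \ref{boundary}, all points of $S\cap\overline\Theta$ are regular, and $S\cap\overline\Theta$ is the zero set of
\[
\Big(\sum_i\partial_i\theta_C(0)\,\omega_i\Big)^8 .
\]
By the transformation law of theta functions, this is a section of $\omega_{S/B}^8\otimes\lambda^4$. This line bundle is ample. Indeed, $\lambda$ has positive degree on $B$ and $\omega_{S/B}$ is relatively ample, so $\varepsilon\,\omega_{S/B}+4\lambda$ is ample for small $\varepsilon>0$. Moreover, $\omega_{S/B}$ is nef \cite{Arakelov}. Hence $S\cap\overline\Theta$ is, as a set, a hyperplane section in some projective embedding of $S$. On its complement $\F|_S$ is locally constant. By Lemma \ref{extension}, $\mathfrak m$ extends over $S$, and we restrict this extension to $C$.

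\smallskip
\emph{Step 2. Extension over $X/\Gamma$.}

Let $Y\subset\M'$ be the preimage of a general linear subspace of codimension $3\gamma-5$, and put $Y^\circ=Y\cap(X/\Gamma)$. Theorem \ref{bertini}, \eqref{codim} and a count of dimensions give the following.
\begin{itemize}
\item $Y$ is a smooth connected projective surface, $\varphi(Y)$ is two-dimensional, and $\pi_1(Y^\circ)\to\pi_1(X/\Gamma)$ is surjective.
\item $Y$ meets every irreducible component of $\Theta/\Gamma$, and it avoids $(\Theta\setminus\Theta_2)/\Gamma$.
\item $Y\cap\Delta$ is a finite disjoint union of curves $\{E\}\times C$ with $C$ general. Thus Step 1 applies to those in odd components, and $\vartheta\neq0$ on those in even components.
\end{itemize}
Let $H=Y\cap\{\vartheta=0\}$. It is the union of $Y\cap\overline\Theta$, which consists of regular points, and of the curves $\{E\}\times C$ in odd components. The section $\mathfrak m$ and the sections from Step 1 agree on the overlaps of this finite closed cover, so they define a section of $\F|_H$. Lemma \ref{extension} gives a section $\zeta$ of $\Pi|_{Y^\circ}$ which equals the local meridian near each point of $Y\cap\overline\Theta$. By the surjectivity on fundamental groups, $\zeta$ extends over $X/\Gamma$, so it is a central element.

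Every irreducible component of $\Theta/\Gamma$ therefore has a meridian equal to $\zeta$. Any two meridians of the same component are conjugate, so all of them equal $\zeta$.
\end{proof}

\section{Zeros of harmonic spinors on double covers of a torus}\label{zeros}
This section supplies the homology classes needed for Theorem \ref{B}. Throughout it, we assume $\gamma\geq4$ and put $n=\gamma-1=\deg\eta$.

\subsection{The zero divisor invariant}
Let $\chi:H_1(\Sigma)\to\CC^*$ be a character. Since $H_1(\Sym^n\Sigma)=H_1(\Sigma)$, it defines a local system of rank one on $\Sym^n\Sigma$, also denoted $\chi$. A smooth trivialization of the universal curve over $\T$, compatible with the markings, gives a map
\[
\delta:\mathcal Z\to\Sym^n\Sigma,\qquad (C,D)\mapsto D .
\]
This map is zero on $H_1$. Indeed, the Abel--Jacobi map from the relative symmetric product to the relative Picard variety is an isomorphism on $H_1$, and it sends $\mathcal Z$ into the section $\eta$, a copy of the contractible space $\T$. We fix a trivialization of $\delta^*\chi$.

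Put $d=6\gamma-6$. The projection $\rho:\mathcal Z\to\Theta$ is proper, and by Section \ref{deformations} both $\T$ and $\mathcal Z$ are oriented manifolds of real dimension $d$. Using Poincar\'e duality in both, we define
\begin{align*}
I_\chi:H_{n-1}(X)\cong H_n(\T,X)\cong H_c^{d-n}(\Theta)&\xrightarrow{\rho^*}H_c^{d-n}(\mathcal Z)\\
&\cong H_n(\mathcal Z)\xrightarrow{\delta_*}H_n(\Sym^n\Sigma;\chi).
\end{align*}
Over $\Theta_2$, the map $\rho$ is a $\PP^1$-bundle. Duality is natural for open inclusions. So, up to a universal sign, $I_\chi$ sends the normal circle bundle over an $(n-2)$-cycle in $\Theta_2$ to the image under $\delta_*$ of the $\PP^1$-bundle over that cycle.

\subsection{A family of double covers}
Fix an elliptic curve $E$ with a flat coordinate, distinct points $p_1,\dots,p_n$, and small disjoint closed discs $B_i$ centered at them. Put $P=\sum p_i$ and $E^\circ=E\setminus\bigcup B_i$. Let $\varepsilon>0$ be sufficiently small in terms of these choices.

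For $z\in\CC^n$ with all $|z_i|<\varepsilon$, let $Q_z$ be the divisor formed by the points $p_i+z_i$. Let $L_z\in\Pic^0(E)\cong E$ be the point $\frac14\sum z_i$. Then $L_z^4\cong\mathcal O(Q_z-P)$, so $M_z=L_z^2(P)$ satisfies $M_z^2\cong\mathcal O(P+Q_z)$. Choosing these isomorphisms holomorphically over the polydisc, we obtain a family of double covers $\pi:C_z\to E$ branched along $P+Q_z$. The cover $C_0$ consists of two copies of $E$ glued at the points $p_i$. Hence the whole family of covers is trivial over $E^\circ$, and we fix one sheet.

Suppose that all $z_i\neq0$. Then $C_z$ is smooth of genus $\gamma$, with canonical bundle $\pi^*M_z$. Let $\widetilde P$ be the reduced preimage of $P$. The bundle $\eta_z=(\pi^*L_z)(\widetilde P)$ is a theta characteristic, and
\[
\pi_*\eta_z=L_z\otimes\big(\mathcal O\oplus M_z^{-1}(P)\big)=L_z\oplus L_z^{-1}.
\]
So $h^0(\eta_z)=2$ if $\sum z_i=0$, and $h^0(\eta_z)=0$ otherwise.

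Let $U$ be the universal cover of $\{z:0<|z_i|<\varepsilon\text{ for all }i\}$. We write $z$ for the image of $u\in U$, and let $U_0\subset U$ be the smooth hypersurface $\sum z_i=0$. Since $U$ is contractible, the family over $U$ can be marked, and we choose the marking so that $\eta_z$ corresponds to $\mathfrak s$. This gives a holomorphic map
\[
\Phi:U\to\T,\qquad \Phi^{-1}(\Theta)=U_0,\qquad \Phi(U_0)\subset\Theta_2 .
\]
We trivialize the family over $U$ in such a way that the chosen sheet is a constant subsurface $E^\circ\subset\Sigma$. This trivialization is isotopic to the one pulled back from $\T$, so it may be used to compute $\delta_*$.

Let $a_i\in H_1(\Sigma)$ be the class of $\partial B_i$ in the chosen sheet. As $\Sigma\setminus E^\circ$ is connected, the only relation among these classes is $\sum a_i=0$. We fix a transcendental number $\xi$ and a character with
\[
\chi(a_1)=\dots=\chi(a_{n-1})=\xi,\qquad\chi(a_n)=\xi^{1-n}.
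\]
The restriction of $\chi$ to $\Sym^nE^\circ$ extends to the homotopy equivalent space $\Sym^n(E\setminus P)$. This extension is again called $\chi$.

\subsection{Computation of the invariant}
We need the following result \cite{Hattori}.

\begin{theorem}[Hattori, 1975]\label{hattori}
For $r\geq j+1$, the complement of $r$ hyperplanes in general position in $\PP^j$ is homotopy equivalent to the $j$-skeleton of the torus $(S^1)^{r-1}$ with its product cell structure.
\end{theorem}

Let $|P|^\circ=|P|\cap\Sym^n(E\setminus P)$. Taking residues identifies $H^0(\mathcal O(P))/\CC$ with $\{w\in\CC^n:\sum w_i=0\}$. Projection from the point $P\in|P|$ therefore gives a bundle of affine lines
\[
\beta:|P|^\circ\to\Lambda=\Big\{[w]\in\PP^{n-1}:\sum w_i=0,\ w_i\neq0\text{ for all }i\Big\}.
\]
Here $\Lambda$ is the complement of $n$ hyperplanes in general position in $\PP^{n-2}$. The local system $\chi$ descends to $\Lambda$. In a linear system without base points, a small loop around the hyperplane $\{D:p_i\in D\}$ moves the divisor with total winding number one around $p_i$. So the monodromy of $\chi$ around $\{w_i=0\}$ is $\chi(a_i)\neq1$.

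\begin{lemma}\label{chain}
Each of the following maps is an isomorphism:
\begin{align*}
H_{n-2}(\Lambda;\chi)\to H^{\BM}_{n-2}(\Lambda;\chi)\xrightarrow{\beta^*}H^{\BM}_n(|P|^\circ;\chi)&\to H_n^{\BM}(\Sym^n(E\setminus P);\chi)\\
&\to H_n^{\BM}(\Sym^nE^\circ;\chi).
\end{align*}
\end{lemma}

\begin{proof}
The complement of $\Lambda$ in $\PP^{n-2}$ has normal crossings, and $\chi$ has non-trivial monodromy around each of its components. So the twisted cohomology of a small deleted neighborhood of any boundary point vanishes, and the first map is an isomorphism. The second map is a Thom isomorphism. The fourth is Poincar\'e dual to restriction along a homotopy equivalence.

For the third map, consider $\Sym^n(E\setminus P)\to\Pic^n(E)$, whose fiber over $\mathcal O(P)$ is $|P|^\circ$. For any other line bundle $L$ of degree $n$, evaluation at the points $p_i$ is an isomorphism $H^0(L)\to\bigoplus_iL_{p_i}$. So the fiber over $L$ is $(\CC^*)^{n-1}$, and $\chi$ is non-trivial on it. The compactly supported cohomology of such a fiber with coefficients in $\chi^{\pm1}$ vanishes. By the Leray spectral sequence with compact supports, the same holds for $\Sym^n(E\setminus P)\setminus|P|^\circ$. The long exact sequence in Borel--Moore homology finishes the proof.
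\end{proof}

For $u\in U_0$, let
\[
f_z(x)=\prod_{i=1}^n\frac{\sigma(x-p_i-z_i)}{\sigma(x-p_i)},
\]
where $\sigma$ is the Weierstrass function and the $p_i$ are lifted to $\CC$. Since $\sum z_i=0$, this is an elliptic function with divisor $Q_z-P$. Uniformly in $z$, we have
\begin{equation}\label{estimate}
f_z=1+O(|z|)\ \text{ on }E^\circ,\qquad f_z(p_i+x)=\Big(1-\frac{z_i}x\Big)\big(1+O(|z|)\big)\ \text{ on }B_i .
\end{equation}
Define $\kappa:U_0\to\Lambda$ by $\kappa(u)=\beta(Q_z)$. The fiber of $\beta$ over $\kappa(u)$ consists of the divisors $f_z^{-1}(v)$ with $v\in\CC$.

\begin{lemma}\label{rank}
The space $U_0$ is connected, and $H_{n-2}(U_0)$ is generated by spheres. The local system $\kappa^*\chi$ is trivial. For any trivialization of it, the image of $\kappa_*:H_{n-2}(U_0)\to H_{n-2}(\Lambda;\chi)$ has infinite rank.
\end{lemma}

\begin{proof}
By \eqref{estimate}, $\res_{p_i}f_z=-z_i(1+O(|z|))$. Scaling $z$ to zero therefore gives a homotopy from $\kappa$ to the map $u\mapsto[z]$. The set $\{0<|z_i|<\varepsilon,\ \sum z_i=0\}$ is homeomorphic to the product of $\Lambda$ with a punctured disc. Since $n\geq3$, the winding numbers of the $z_i$ identify its first homology with $\ZZ^n$. So $U_0$ is its universal abelian cover, and $\kappa$ is homotopy equivalent to the universal abelian cover of $\Lambda$.

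By Theorem \ref{hattori}, we may replace $\kappa$ by the projection from the $(n-2)$-skeleton of the cubical subdivision of $\mathbb R^{n-1}$ to the $(n-2)$-skeleton of $(S^1)^{n-1}$. The group $H_{n-2}$ of the former is generated by the boundaries of the unit cubes. Such a boundary maps to a twisted cellular cycle whose coefficients are, up to units, the numbers $\chi(e)-1$, where $e$ runs through the coordinate circles. This cycle is non-zero. It is not a boundary, as there are no cells of dimension $n-1$. Translating the cube multiplies its class by any prescribed power of $\xi$, and these powers are linearly independent over $\mathbb Q$.
\end{proof}

\begin{proposition}\label{infinite}
The image of $\Phi_*:H_{n-1}(U\setminus U_0)\to H_{n-1}(X)$ has infinite rank.
\end{proposition}

\begin{proof}
Let $E_z$ be the complement in $E$ of the $n$ segments $[p_i,p_i+z_i]$. The inclusions $E^\circ\subset E_z\subset E\setminus P$ are homotopy equivalences. The chosen sheet extends over $E_z$, so we may also regard $E_z$ as a subset of $C_z\cong\Sigma$. On $\Sym^nE_z$ we have the local systems coming from $\Sym^n\Sigma$ and from $\Sym^n(E\setminus P)$. Their identification over $\Sym^nE^\circ$ extends uniquely to $\Sym^nE_z$, continuously in $u$.

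For $u\in U_0$, the curve $C_z$ is given by $y^2=f_z$, and $\eta_z=\mathcal O(\widetilde P)$. Thus $|\eta_z|$ is the pencil of fibers of $y:C_z\to\PP^1$. Choose the sign of $y$ so that $y$ is close to $1$ on $E^\circ$. By \eqref{estimate}, on $E_z\cap B_i$ the function $y$ is the principal square root of $1-z_i/x$, times a factor close to $1$. So $|\arg y|<2\pi/3$ on $E_z$. The rest of $C_z$ is the closure of the other sheet, where $y$ has the opposite sign. For the disc $\Omega=\{c:|c-1|<\frac12\}$ we conclude that
\begin{equation}\label{sheets}
E^\circ\subset y^{-1}(\Omega)\subset E_z .
\end{equation}

Consider the two maps
\begin{align*}
\delta&:U_0\times\PP^1\to\Sym^n\Sigma,&(u,c)&\mapsto y^{-1}(c),\\
\delta'&:U_0\times\CC\to\Sym^n(E\setminus P),&(u,v)&\mapsto f_z^{-1}(v).
\end{align*}
Squaring embeds $\Omega$ in $\CC$. By \eqref{sheets}, for $c\in\Omega$ we have $\delta(u,c)=\delta'(u,c^2)$ in $\Sym^nE_z$. Moreover, each point that $\delta$ or $\delta'$ sends into $\Sym^nE^\circ$ arises from some $c\in\Omega$. The fixed trivialization of $\delta^*\chi$ thus gives a trivialization of $\delta'^*\chi$ over the image of $U_0\times\Omega$. It extends uniquely to $U_0\times\CC$, and so gives a trivialization of $\kappa^*\chi$.

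Let $\nu:S^{n-2}\to U_0$ be a map, and let
\[
R:H_n(\Sym^n\Sigma;\chi)\to H_n^{\BM}(\Sym^nE^\circ;\chi)
\]
be restriction to an open subset. By the previous paragraph, the cycle $\delta(\nu\times\PP^1)$ and the locally finite cycle $\delta'(\nu\times\CC)$ coincide over $\Sym^nE^\circ$, with their orientations and coefficients. The second cycle is the bundle of lines $\beta$ over $\kappa\circ\nu$. Hence $R\,\delta_*[\nu\times\PP^1]$ is the image of $\kappa_*[\nu]$ under the isomorphisms of Lemma \ref{chain}. By Lemma \ref{rank}, the classes $\delta_*[\nu\times\PP^1]$ generate a group of infinite rank.

Finally, let $\hat\nu\in H_{n-1}(U\setminus U_0)$ be the class of the normal circle bundle over $\nu$. The divisor $\Phi^*\Theta$ equals $k\,U_0$ for some integer $k\geq1$, because $U_0$ is smooth and connected. So $\Phi$ pulls back the Thom class of $\Theta_2$ to $k$ times that of $U_0$, and
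\[
I_\chi(\Phi_*\hat\nu)=\pm k\,\delta_*[\nu\times\PP^1].
\]
Therefore the classes $\Phi_*\hat\nu$ generate a group of infinite rank.
\end{proof}

\section{Proofs of Theorem \ref{A} and Theorem \ref{B}}\label{proofs}
By \eqref{model} we may work with $X$. In outline, Lemma \ref{meridian} reduces Theorem \ref{A} to finding the relations among meridians. For $\gamma\geq4$ all meridians are equal. For $\gamma=3$ the divisor $\Theta$ falls apart into infinitely many totally geodesic pieces, and Morse theory shows that each piece contributes a free generator. For Theorem \ref{B}, it remains to see that the classes of Section \ref{zeros} are spherical.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\gamma\geq4$. Meridians exist, since $\Theta_2$ contains $\Phi(U_0)$. The covering $X\to X/\Gamma$ is injective on fundamental groups, so by Proposition \ref{central} all meridians are equal in $\pi_1(X)$. By Lemma \ref{meridian}, the group $\pi_1(X)$ is cyclic and the index difference maps it onto $\ZZ$. This proves (1).

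Now let $\gamma=3$. Since $\deg\eta=2$, a curve lies in $\Theta$ exactly when it is hyperelliptic and $\eta$ is its hyperelliptic line bundle. In particular $\Theta=\Theta_2$. For a hyperelliptic involution $\iota$ in the mapping class group, the fixed set $\T^\iota$ is the Teichm\"uller space of a sphere with eight marked points, and so it is connected. These fixed sets form a locally finite family. They are pairwise disjoint, because a curve has at most one hyperelliptic involution. Along $\T^\iota$ the hyperelliptic line bundle defines a constant bounding spin structure $\mathfrak s_\iota$. Thus the components of $\Theta$ are the sets $\T^\iota$ with $\mathfrak s_\iota=\mathfrak s$.

There is such an $\iota$, by transitivity on bounding spin structures. As $\iota$ is not central, it moves the isotopy class of some simple closed curve $c$. The even powers of the Dehn twist $T_c$ fix $\mathfrak s$, and no non-trivial power of $T_c$ commutes with $\iota$. So the involutions $T_c^{2j}\iota T_c^{-2j}$ give infinitely many components of $\Theta$.

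Let $f:\T\to(0,\infty)$ be the total hyperbolic length of a filling system of simple closed curves. This function is proper \cite{Kerckhoff}, and its Weil--Petersson Hessian is positive definite \cite{Wolpert}. Both properties persist if we compose $f$ with a compactly supported diffeomorphism which is $C^2$-close to the identity. A proper positive function on a connected manifold, all of whose critical points are non-degenerate minima, has exactly one critical point. This applies to $f$, and we arrange that its minimum lies in $X$. It also applies to each restriction $f|_{\T^\iota}$, since the fixed set of an isometry is totally geodesic.

We follow the sets $X\cap\{f\le a\}$ as $a$ grows, using stratified Morse theory \cite[Part~I]{GM}. Each sublevel set of $f$ meets only finitely many components of $\Theta$. Just above the minimum, $X\cap\{f\le a\}$ is a ball. Its homotopy type changes only when $a$ passes the minimum of $f$ on a component of $\Theta$. At such a point $df\neq0$, so there are real coordinates $(x,y_1,y_2)$ in which
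\[
\Theta=\{y_1=y_2=0\},\qquad f=\mathrm{const}+|x|^2+y_1 .
\]
The tangential Morse index is zero. The normal Morse data for $X$ are homotopy equivalent to $(\mathbb R^2\setminus0,\{y_1\le-1\})\simeq(S^1,*)$. So passing this point adds a wedge summand $S^1$, represented by a meridian. Hence $X$ is homotopy equivalent to a wedge of meridians, one for each component of $\Theta$. Together with Lemma \ref{meridian}, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\gamma=3$ the statement is contained in Theorem \ref{A}. Let $\gamma\geq4$ and $n=\gamma-1$. By Proposition \ref{infinite}, it is enough to show that the Hurewicz map of $U\setminus U_0$ is surjective in degree $n-1$.

The space $U\setminus U_0$ is a connected $\ZZ^n$-cover of $\{0<|z_i|<\varepsilon,\ \sum z_i\neq0\}$. This set is homotopy equivalent to the product of a circle with the complement of $n+1$ hyperplanes in general position in $\PP^{n-1}$. By Theorem \ref{hattori}, and because $n-1\geq2$, its fundamental group is $\ZZ^{n+1}$ and its homotopy groups vanish in degrees $1<j<n-1$. So $\pi_1(U\setminus U_0)\cong\ZZ$, and $\pi_j(U\setminus U_0)=0$ for $1<j<n-1$. By Hopf's theorem, the cokernel of the Hurewicz map in degree $n-1$ is the group homology $H_{n-1}(\ZZ)$, which is zero. The assertion about the kernel follows, since the groups $\KO^{-j}(*)$ are cyclic.
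\end{proof}

\begin{proof}[Proof of the statement in Remark \ref{signature}]
We use the construction of \cite[Section~4]{Lockman}. Give the base $B$ a cell structure with a single $2$-cell. As $\Rinv(\Sigma)$ is connected, there is a fiberwise metric which is Dirac-invertible over the $1$-skeleton. Trivializing the spin bundle over the $2$-cell gives a class $o\in\pi_1(\Rinv(\Sigma))$. It is trivial exactly when the metrics over the $1$-skeleton extend to Dirac-invertible metrics over $B$.

By the family index theorem, the composite
\[
\KO^{-4}(*)\cong\KO^{-2}(D^2,S^1)\to\KO^{-2}(B)\to\KO^{-4}(*)\cong\ZZ
\]
sends $\inddiff(o)$ to $\widehat A(Z)/2=-\sign(Z)/16$. Up to sign, this composite is the Gysin map of the inclusion of a point followed by that of $B\to *$, so it is an isomorphism. By Theorem \ref{A}(1), $o$ is trivial if and only if $\sign(Z)=0$. This holds for every choice over the $1$-skeleton, which proves both implications.
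\end{proof}

\end{document}
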